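\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}

\title{Twisted $K$-theory, the Steenrod squares and $S$-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}



\begin{document}

\maketitle

\begin{abstract}
Twisted $K$-theory imposes the equation $F \cup F + F \cup H = 0$ on the three-form fluxes of type IIB string theory. Diaconescu, Moore and Witten observed that this equation is not $SL(2,\Z)$-invariant: a term $H \cup H$ is missing. We prove that twisted $K$-theory itself supplies this term. On five-form fluxes, its mod 2 index differs from the quadratic function of ordinary cohomology by the Steenrod square $\Sq^2 H$, and this difference is a background charge $H \cup H$. We then prove that the ten-dimensional Chern-Simons term defined by twisted $K$-theory is $SL(2,\Z)$-invariant, including all torsion, for an essentially unique choice of a term depending on $H$ alone.
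\end{abstract}


\section{Introduction}
\label{sec:introduction}

\textit{Twisted $K$-theory} is expected to govern the Ramond-Ramond fields of type IIB string theory. The same string theory is expected to have a symmetry under $SL(2,\Z)$, called \textit{$S$-duality}, which mixes one of these fields with the twist. The two expectations appear to contradict each other, for a reason which is purely topological.

\medskip

To explain it, we fix some notation. Let $X$ be a space with a map $H : X \to K(\Z,3)$, whose class in $H^3(X;\Z)$ is also written $H$. We have the twisted $K$-groups $K^n_H(X)$ and their connective versions $k^n_H(X)$. An element of $k^n_H(X)$ has an image in $K^n_H(X)$ and a \textit{leading term} $\lambda(x) \in H^n(X;\Z)$. A class $F \in H^3(X;\Z)$ is a leading term if and only if an obstruction $\partial F \in k^6_H(X)$ vanishes, and
\begin{equation} \label{eq:naive}
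\lambda(\partial F) = F \cup F + F \cup H.
\end{equation}
The group $SL(2,\Z)$ acts linearly on pairs $(H,F)$, and does not preserve (\ref{eq:naive}). The reason is that the square of a class of degree three, although killed by 2, need not vanish. The invariant expression is
$$
c(H,F) = F \cup F + F \cup H + H \cup H.
$$

Such squares also enter the five-dimensional Chern-Simons action of Witten \cite{Wi1}. Gomi \cite{Go} proved that the square of a differential character with curvature of degree $2k+1$ is given by $\Sq^{2k}$ (see also \cite{G-S}). He deduced that Witten's action is invariant on spin 5-manifolds, where the squares vanish. In ten dimensions they do not vanish. Diaconescu, Moore and Witten \cite[Section 11]{D-M-W} were led by M-theory to an equation of the form $c(H,F) + P = 0$, with $P$ independent of the fluxes, and left its conflict with twisted $K$-theory as a puzzle. Kriz and Sati \cite{K-S} argued that the conflict is not removed by changing the way $K$-theory is twisted; see \cite{Ev} for a survey.

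Gomi also asked for counterparts of his formula in other cohomology theories, and pointed to the pairing on twisted $K$-theory studied by Freed, Moore and Segal \cite{F-M-S}. We show that the counterpart for this pairing accounts for the missing term.

\medskip

For $x \in K^n_H(X)$, the twists in the product $x \bar{x}$ cancel, and the product has a natural real form $N(x) \in KO^0(X)$. If $X$ is a closed spin 10-manifold, then the mod 2 index of $N(x)$ is Witten's quadratic function \cite{Wi2,M-W,B-M}
$$
j : \ K^1_H(X) \longrightarrow \Z_2.
$$
In ordinary cohomology we have Brown's quadratic function $q : H^5(X;\Z) \to \Z_2$ \cite{Br}. Our first result compares them.

\begin{ithm} \label{ithm:index}
Let $X$ be a closed spin 10-manifold, and let $x \in k^5_H(X)$ have leading term $b$. Then
$$
j(x) = q(b) + \int_X b \cup \Sq^2 H.
$$
\end{ithm}

Both $j$ and $q$ are additive on torsion. Through the linking pairings they therefore define classes $\mu_H \in K^0_H(X)$ and $P \in H^6(X;\Z)$. The class $P$ depends only on the spin manifold $X$. The role of $\mu_H$ goes back to Witten \cite{Wi2}: the Ramond-Ramond theta function vanishes unless D-branes of total charge $\mu_H$ are present. Thus the fields are trivializations of the difference between the brane current and $\mu_H$. A current without five-branes or larger branes is an element of $k^6_H(X)$, and its leading term is the class of the three-branes.

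\begin{ithm} \label{ithm:charge}
The class $\mu_H$ lifts to an element of $k^6_H(X)$ with leading term $H \cup H + P$. If $H^1(X;\Z) = 0$, then the leading terms of its lifts are exactly the classes
$$
F \cup F + F \cup H + H \cup H + P, \qquad F \in H^3(X;\Z).
$$
\end{ithm}

So the equation implied by twisted $K$-theory is the invariant one.

\medskip

The equation does not record the phases with which its solutions are weighted, and it does not see the prime 3. Our main theorem deals with both. Let $E$ be the spectrum obtained from $KO$ by killing the homotopy groups above degree 12. Integration over a family of closed spin 10-manifolds turns a class in $E^0$ into a line bundle on the base. The Ramond-Ramond theta function with current $x$ is a section of the line bundle given by $N(x)$ \cite{Wi2,F-H}. For an ordinary self-dual five-form with current $b \in H^6$, the same part is played by a class $Q(b) \in E^0$ which is a half of $b \cup b$ (Lemma \ref{lem:Q}; compare \cite{H-S}).

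To couple the five-form to $H$ and $F$, one needs a current together with a trivialization of its line bundle. Accordingly, let $\T$ be the homotopy fiber of $Q : K(\Z,6) \to \Omega^\infty E$. By a \textit{Chern-Simons term} we mean a homotopy class of maps $K(\Z^2,3) \to \T$. Its \textit{current} is its image in $H^6(K(\Z^2,3);\Z)$. The group $SL(2,\Z)$ acts on the set of Chern-Simons terms.

\begin{ithm} \label{ithm:main}
\textup{(a)} For any CW complex $X$ and any $x \in k^6_H(X)$, we have
$$
N(x) = Q(\lambda(x) + H \cup H) \quad \text{in } E^0(X).
$$

\textup{(b)} Applied to $\partial F$, which is canonically trivial in $K^0_H$, this identity defines a Chern-Simons term with current $c(H,F)$. It is well defined up to adding an element of $E^{-1}(K(\Z,3))$, pulled back by $H$.

\textup{(c)} This element can be chosen so that the Chern-Simons term is invariant under $SL(2,\Z)$. The choice is unique up to a constant in $E^{-1}(\mathrm{pt})$.
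\end{ithm}

At the prime 3, the term in $H$ required by (c) is non-trivial. It corresponds to the phase $\exp(\pm \frac{2\pi i}{3} \int H \cup \PP^1 H)$; see Proposition \ref{prop:three}.

The three theorems are statements in topology, and theta functions serve only to motivate them. Theorem \ref{ithm:main} concerns fields with no one-form flux. It asserts the invariance of a homotopy class, and does not treat manifolds carrying a non-trivial $SL(2,\Z)$-bundle. Nor does it say that $SL(2,\Z)$ permutes the groups $K^1_H(X)$, so it is consistent with \cite{K-S}.

\bigskip

Section \ref{sec:ordinary} concerns ordinary cohomology. There we recall $q$, construct $Q$, and prove two lemmas on the $E$-cohomology of $K(\Z^2,3)$. Section \ref{sec:twisted} concerns twisted $K$-theory. We describe its classifying spaces and the map $N$, and then prove the three theorems in order.


\section{Quadratic functions on ordinary cohomology}
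\label{sec:ordinary}

We often omit the symbol $\cup$ and the reduction of coefficients. We write $\beta$ for the integral Bockstein on cohomology mod 2 or mod 3, and $\delta$ for the Bockstein of $\Z \to \Q \to \Q/\Z$.

Put $B = K(\Z,3)$, with fundamental class $H$. We use the following standard facts. The groups $H_p(B;\Z)$ for $0 \le p \le 5$ are $\Z, 0, 0, \Z, 0, \Z_2$. The non-zero groups $H^p(B;\Z)$ for $0 < p \le 11$ are
$$
\begin{array}{c|cccccc}
p & 3 & 6 & 8 & 9 & 10 & 11 \\ \hline
\text{group} & \Z & \Z_2 & \Z_3 & \Z_2 & \Z_2 & \Z_3 \\
\text{generator} & H & H^2 = \beta\Sq^2 H & \beta\PP^1 H & H^3 & \beta\Sq^4\Sq^2 H & H \beta\PP^1 H
\end{array}
$$
where $\Z_n = \Z/n\Z$. The ring $H^*(B;\Z_2)$ is polynomial on $H$, $\Sq^2 H$, $\Sq^4\Sq^2 H$, and generators of degree at least 17.


\subsection{Brown's function}

The Wu classes $v_5$ and $v_6$ vanish on $B\mathrm{Spin}$. Hence the construction of Brown \cite{Br} gives, on each closed spin 10-manifold $X$, a function $q : H^5(X;\Z) \to \Z_2$ with
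$$
q(b + b') = q(b) + q(b') + \int_X b b',
$$
such that $q(b)$ is a spin bordism invariant of $(X,b)$. We need no other property of $q$.

The last term vanishes if $b$ is torsion. By Poincar\'e duality, there is thus a unique $P \in H^6(X;\Z)$ such that
\begin{equation} \label{eq:P}
\int_X a P = \frac{1}{2} q(\delta a) \in \Q/\Z
\qquad \text{for all } a \in H^4(X;\Q/\Z).
\end{equation}
It satisfies $2P = 0$. Since $\beta\Sq^2 H = H^2$, the symmetry of the linking pairing also gives
\begin{equation} \label{eq:linking}
\int_X a H^2 = \frac{1}{2} \int_X \delta a \cup \Sq^2 H.
\end{equation}


\subsection{A half of the square}

Let $E$ be the Postnikov truncation of $KO$ in degrees $\le 12$. Its homotopy groups in positive degrees are $\Z$ in degrees $4, 8, 12$ and $\Z_2$ in degrees $1, 2, 9, 10$. A generator of $\pi_{12}E$, whose sign will be fixed later, gives a map
$$
\iota : \ H^{n+12}(X;\Z) \longrightarrow E^n(X).
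$$
In the Atiyah-Hirzebruch spectral sequence, the first differentials leaving the rows $\pi_8$, $\pi_9$ and $\pi_{10}$ are $\Sq^2$, $\Sq^2$ and $\beta\Sq^2$ respectively \cite{St}.

The Anderson dual of $KO$ is $\Sigma^4 KO$ (see \cite{He-St}). By periodicity, $E$ is therefore the twelvefold suspension of the Anderson dual of $ko$. This gives natural exact sequences
\begin{equation} \label{eq:anderson}
0 \to \Ext(\widetilde{ko}_{11-p}(Y),\Z) \to \tilde{E}^{-p}(Y) \to \Hom(\widetilde{ko}_{12-p}(Y),\Z) \to 0.
\end{equation}

\begin{lem} \label{lem:Q}
There is an operation $Q : H^6(X;\Z) \to E^0(X)$ such that
$$
Q(b + b') = Q(b) + Q(b') + \iota(bb'), \qquad Q(-b) = Q(b), \qquad 2Q(b) = \iota(b^2).
$$
\end{lem}

\begin{proof}
Let $E'$ be the 9-connected cover of $E$. Its only $k$-invariant is $\beta\Sq^2$, so it is the homotopy pullback of
$$
\Sigma^{10} H\Z_2 \overset{\Sq^2}{\longrightarrow} \Sigma^{12} H\Z_2 \longleftarrow \Sigma^{12} H\Z.
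$$
The composite of $\iota$ with the projection $E' \to \Sigma^{12}H\Z$ is multiplication by 2.

Let $b$ be the fundamental class of $K(\Z,6)$. The Adem relation $\Sq^2\Sq^4 = \Sq^6 + \Sq^5\Sq^1$ gives $\Sq^2\Sq^4 b = b^2$. So some class $Q \in E'^0(K(\Z,6))$ has projections $\Sq^4 b$ and $b^2$. It is unique, because $H^{11}(K(\Z,6);\Z_2)$ is generated by $\Sq^5 b$, which lifts to the integral class $\beta\Sq^4 b$. Uniqueness gives $Q(-b) = Q(b)$.

The class $Q(b+b') - Q(b) - Q(b')$ comes from the 11-connected space $K(\Z,6) \wedge K(\Z,6)$, so it is a multiple of $\iota(bb')$. Its projection to integral cohomology is $2bb'$, so the multiple is 1. The last formula follows by taking $b' = -b$.
\end{proof}

These properties determine $Q$. Indeed, $\widetilde{ko}_{11}(K(\Z,6)) = H_5(ko;\Z) = 0$, so $\tilde{E}^0(K(\Z,6))$ is torsion free by (\ref{eq:anderson}).


\subsection{Pairs of classes of degree three}

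Let $H$ and $F$ be the fundamental classes of $B \times B = K(\Z^2,3)$, and put $V = \Z H \oplus \Z F$. We let $SL(2,\Z)$ act on functors of $B \times B$ through the generators
$$
t : \ H \mapsto H, \ F \mapsto F + H, \qquad
t' : \ H \mapsto H - F, \ F \mapsto F.
$$
They satisfy the braid relation $t t' t = t' t t'$, and both fix $c(H,F)$.

We examine the Atiyah-Hirzebruch spectral sequence for $A = E^{-1}(B \times B)$. As $H^1(B \times B;\Z_2)$ and $H^7(B \times B;\Z)$ vanish, only the columns $p = 0, 3, 8, 9, 11$ contribute.

\begin{list}{}{\parsep=0pt\topsep=4pt}
\item[(i)]
The terms for $p = 0$ and $p = 3$ are the trivial module $\Z_2$ and the module $V$.

\item[(ii)]
The term for $p = 8$ has the basis $x\,\Sq^2 y$ with $x, y \in \{H,F\}$, and $d_2(x\,\Sq^2 y) = \Sq^2 x\,\Sq^2 y$. The kernel is generated by $\Sq^2(HF)$, which is a $d_2$-boundary. So this term vanishes on the third page.

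\item[(iii)]
The term for $p = 9$ has the basis
$$
H^3, \quad H^2F, \quad HF^2, \quad F^3, \quad \Sq^4\Sq^2 H, \quad \Sq^4\Sq^2 F.
$$
The images of these classes under $d_3 = \beta\Sq^2$, reduced mod 2, are
$$
H^4, \quad H^2F^2, \quad H^2F^2, \quad F^4, \quad 0, \quad 0.
$$
For the last two we use $\Sq^2\Sq^4\Sq^2 H = \Sq^6\Sq^2 H + \Sq^5(H^2) = 0$. So the cycles lie in the sum of the trivial module generated by $H^2F + HF^2$ and the module $\Sq^4\Sq^2 V \cong V/2$.

\item[(iv)]
The term for $p = 11$ is $H^{11}(B \times B;\Z)$. By the K\"unneth formula, its 2-primary part is $\Z_2$. The rest has the $\Z_3$-basis $x\,\beta\PP^1 y$ with $x, y \in \{H,F\}$. So this term is $\Z_2 \oplus \Lambda^2(V/3) \oplus \Sym^2(V/3)$.
\end{list}

\begin{lem} \label{lem:nonzero}
$\iota(F^3H + FH^3) \ne 0$ in $E^0(B \times B)$.
\end{lem}

\begin{proof}
The class lies in the stable summand $B \wedge B$, for which the terms in (i) are absent. By (ii) and (iii), the kernel of $\iota$ on $H^{12}(B \wedge B;\Z)$ is generated by $d_3(H^2F)$ and $d_3(HF^2)$. Both reduce mod 2 to $H^2F^2$, and $F^3H + FH^3$ is not a multiple of that class.
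\end{proof}

Let $A_H \subset A$ be the image of $E^{-1}(B)$ under the pullback by $H$. Its elements are fixed by $t$.

\begin{lem} \label{lem:braid}
The kernel of $L = 1 - t + t't$ on $A$ is $(1 - t')A_H$.
\end{lem}

\begin{proof}
If $tu = u$, then $L(1-t')u = tt'tu - t'tt'u = 0$. For the other inclusion, we use the filtration of $A$ given by the spectral sequence. A submodule of $V$ has the form $dV$. The summands in (iii) are simple and non-isomorphic, and so are those in (iv). Hence each graded piece of $A$ is a direct sum of modules of the following three kinds.

On a trivial module, $L$ is the identity.

On $V$ we have $L(H) = H - F$ and $L(F) = 0$. So the kernel of $L$ on $dV$ is generated by $(1-t')dH$, and its kernel on $V/2$ is generated by $(1-t')H$.

On $\Sym^2(V/3)$, with the symmetric product written as a dot, we have
$$
L(H \cdot H) = (H - F) \cdot (H - F), \qquad L(H \cdot F) = - H \cdot F.
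$$
So $L$ has rank at least two, and its kernel is generated by the non-zero element $(1-t')(H \cdot H)$.

Thus the kernel on a graded piece is generated by the images under $1 - t'$ of those of the classes $dH$, $\Sq^4\Sq^2 H$ and $H\beta\PP^1 H$ which occur in it. Since $B$ is a retract of $B \times B$, these classes are represented by elements of $A_H$. Consequently, if $Lm = 0$, then we can raise the filtration of $m$ by subtracting an element of $(1-t')A_H$. The filtration is finite, and the lemma follows.
\end{proof}


\section{Twisted $K$-theory}
\label{sec:twisted}


\subsection{Classifying spaces}

Tensoring with line bundles gives an action of $K(\Z,2)$ on the spectrum $K$, and hence a bundle $\K$ of $K$-module spectra over $B$ \cite{A-S1,A-B-G}. Its pullback by $H : X \to B$ defines $K^n_H(X)$, and its fiberwise connective cover defines $k^n_H(X)$. We identify $K^n_H$ with $K^{n+2}_H$ by periodicity. There are exact sequences
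\begin{equation} \label{eq:bott}
k^{n+2}_H(X) \to k^n_H(X) \overset{\lambda}{\to} H^n(X;\Z) \overset{\partial}{\to} k^{n+3}_H(X) \to k^{n+1}_H(X),
\end{equation}
in which the unlabelled maps are multiplication by the Bott class. By \cite{A-S2}, with a suitable sign for $\partial$,
\begin{equation} \label{eq:d3}
\lambda(\partial a) = \beta\Sq^2 a + a \cup H.
\end{equation}

Let $R_n$ be the classifying space for pairs $(H,x)$ with $x \in k^n_H$. It fibers over $B$ with fiber $Y_n = \Omega^\infty\Sigma^n ku$, and the zero section embeds $B$ in $R_n$. We put $G_i = \pi_i(M\mathrm{Spin} \wedge ku)$.

\begin{lem} \label{lem:fiber}
\textup{(a)} The groups $G_0, \ldots, G_5$ are $\Z, 0, \Z, 0, \Z^2, 0$. Multiplication by the Bott class is a split injection $G_2 \to G_4$.

\textup{(b)} For $n = 5, 6$ and $i < 2n$, we have $\tilde{\Omega}^\spin_i(Y_n) \cong \widetilde{ko}_i(Y_n) \cong G_{i-n}$.

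\textup{(c)} The group $\tilde{\Omega}^\spin_{10}(Y_5)$ is generated by $(S^5 \times S^5, e_1 + e_2)$, where $e_1$ and $e_2$ are the two pullbacks of a generator of $\tilde{k}^5(S^5)$.
\end{lem}

\begin{proof}
The Thom isomorphism gives $G_* \cong ku_*(B\mathrm{Spin})$. In degrees at most 5, the reduced integral homology of $B\mathrm{Spin}$ is a single $\Z$ in degree 4. This proves (a).

The fiber of the counit $\Sigma^\infty Y_n \to \Sigma^n ku$ is $(2n-1)$-connected, and its homotopy group in degree $2n$ is generated by the Hopf construction on the sum $S^n \times S^n \to Y_n$ of two generators (see \cite{Mi}). Since $M\mathrm{Spin} \to ko$ is 8-connected, we get (b). Since $G_5 = 0$, and each $(S^5 \times S^5, e_i)$ bounds, we get (c).
\end{proof}

We will use the Serre spectral sequences of the pair $(R_n,B)$ over $B$. The differential between the columns 0 and 3 is induced by the action of a generator of $\pi_2 K(\Z,2)$ on the fiber. The counit is equivariant, so in the range of (b) this action is multiplication by the Bott class, up to sign.


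\subsection{The real square}

We recall the map $N$ of \cite{Wi2,M-W,B-M}. Represent $x \in K^{-n}_H(X)$ by a family of odd Fredholm operators on a graded projective Hilbert bundle $\mathcal{H}$, linear over the complex Clifford algebra on $n$ generators. The product $x\bar{x}$ acts on $\mathcal{H} \otimes \bar{\mathcal{H}}$, which is an honest Hilbert bundle. Exchanging the factors gives a real structure, for which the Clifford algebra has signature $(n,n)$. We obtain a natural map
$$
N : \ K^{-n}_H(X) \longrightarrow KO^0(X),
$$
and use it for $n = 0, 1$. The same letter denotes its composites with $k^*_H \to K^*_H$ and $KO \to E$. Let $r : K \to KO$ be the realification. The construction gives:
\begin{list}{}{\parsep=0pt\topsep=4pt}
\item[(a)]
$N(0) = 0$, and $N(\ell) = 1$ for a line bundle $\ell$;

\item[(b)]
$N(x+y) = N(x) + N(y) + r(x\bar{y})$, and $2N(x) = r(x\bar{x})$;

\item[(c)]
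$N(xy) = \pm N(x)N(y)$.
\end{list}
The map $r$ is bijective on $\pi_{12}$. We fix the sign of $\iota$ so that
\begin{equation} \label{eq:sign}
r(x\bar{y}) = \iota(\lambda(x)\lambda(y)) \quad \text{in } E^0(X), \text{ for } x, y \in k^6_H(X).
\end{equation}
On $\pi_2$ and $\pi_{10}$, the map $r$ is the surjection $\Z \to \Z_2$. This has two consequences. First, let $v = \ell - 1$ generate $\tilde{K}^0(S^2)$. Then (a) and (b) give $N(v) = -r(v)$, so that
\begin{equation} \label{eq:sphere}
\int_{S^2} N(v) = \eta^2 \in \pi_2 KO.
\end{equation}
Second, on a closed spin 10-manifold, the function $j(x) = \int_X N(x) \in \pi_{10}KO$ on $K^1_H(X)$ satisfies
\begin{equation} \label{eq:quadratic}
j(x+y) = j(x) + j(y) + \int_X x\bar{y} \mod 2.
\end{equation}


\subsection{The mod 2 index}

\begin{proof}[Proof of Theorem \ref{ithm:index}]
Consider the two homomorphisms $\Omega^\spin_{10}(R_5) \to \Z_2$ given by
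$$
D_1 = j(x) - q(b), \qquad D_2 = \int_X b\,\Sq^2 H.
$$
Both vanish on the zero section, so they are defined on $\Omega^\spin_{10}(R_5,B)$.

Both also vanish on the fiber $Y_5$. This is clear for $D_2$. For $D_1$ we use Lemma \ref{lem:fiber} (c). The pairs $(S^5 \times S^5, e_i)$ bound, so the quadratic identities show that $j$ and $q$ both take the value 1 on $(S^5 \times S^5, e_1 + e_2)$. In particular, the theorem holds for the trivial twist.

In the Serre spectral sequence for $\Omega^\spin_{10}(R_5,B)$, the terms other than that of the fiber are
$$
H_3(B;G_2) = \Z, \qquad H_5(B;G_0) = \Z_2.
$$
The differential $H_3(B;G_2) \to H_0(B;G_4)$ is injective by Lemma \ref{lem:fiber} (a). So the quotient of $\Omega^\spin_{10}(R_5,B)$ by the image of the fiber has order at most two. It suffices to find one example with $D_1 = D_2 = 1$.

Take $X = SU(3) \times S^2$. Let $H$ generate $H^3(SU(3);\Z)$, let $a$ generate $H^2(S^2;\Z)$, and put $x = \partial a \in k^5_H(X)$. By (\ref{eq:d3}) we have $b = aH$. Since $H\,\Sq^2 H$ generates $H^8(SU(3);\Z_2)$, we get $D_2 = 1$. The image of $x$ in $K^1_H(X)$ is zero, so $D_1 = q(aH)$.

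We compute $q(aH)$ with the trivial twist. The standard representation gives $g \in k^3(SU(3))$ with leading term $\pm H$. So $gv \in k^5(X)$ has leading term $\pm aH$, and by (\ref{eq:sphere})
$$
q(aH) = j(gv) = \eta^2 \int_{SU(3)} N(g).
$$
Complexification is bijective on $\pi_8$, so the last integral is the integer $\int g\bar{g}$. The ring $K^*(SU(3))$ is exterior on $g$ and $\bar{g}$ \cite{Ho}, so this integer is $\pm 1$. Hence $q(aH) = 1$.
\end{proof}

In dimension nine, the mod 2 index of $N(x)$ plays the part of Gomi's homomorphism for the pairing $\int x\bar{y}$. We obtain its dependence on the twist.

\begin{cor}
Let $M$ be a closed spin 9-manifold, and let $x \in k^4_H(M)$ have leading term $a$. Let $\theta$ generate $H^1(S^1;\Z)$. Then the mod 2 index of $N(x)$ is $q(\theta a) + \int_M a\,\Sq^2 H$, where $q$ is taken on $S^1 \times M$.
\end{cor}

\begin{proof}
Regard $\theta$ as an element of $k^1(S^1)$. The external square of $\theta$ is the pullback of $\pm v$ to the torus, so (\ref{eq:sphere}) gives $\int_{S^1} N(\theta) = \eta$. Hence $j(\theta x) = \eta \int_M N(x)$. Now apply Theorem \ref{ithm:index} to $\theta x$.
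\end{proof}


\subsection{The background charge}

Let $X$ be a closed spin 10-manifold. By Poincar\'e duality, the pairing $\langle z, y \rangle = \int_X z\bar{y}$ identifies $K^0_H(X;\Q/\Z)$ with $\Hom(K^0_H(X),\Q/\Z)$ (see \cite{F-M-S}). By (\ref{eq:quadratic}), $j$ is additive on torsion. So the following makes sense.

\begin{dfn}
The \textit{background charge} is the unique torsion class $\mu_H \in K^0_H(X)$ such that $\langle \mu_H, y \rangle = \frac{1}{2} j(\delta y)$ for all $y \in K^0_H(X;\Q/\Z)$.
\end{dfn}

\begin{proof}[Proof of Theorem \ref{ithm:charge}]
Write $\K_{\ge n}$ and $\K_{\le n}$ for the fiberwise truncations of $\K$. Let $C$ be the degree zero cohomology of $X$ with coefficients in $H^*\K_{\le 6}$. The bundle $\K_{\ge 6}$, which defines $k^6_H$, is the homotopy pullback of
$$
\K \longrightarrow \K_{\le 6} \longleftarrow \Sigma^6 H\Z.
$$
So the first assertion says that $\mu_H$ and $H^2 + P$ have the same image in $C$.

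The product of $\K_{\ge 8}$ and $\bar{\K}_{\ge 4}$ lands in $K_{\ge 12}$. So multiplication induces a pairing of $ku$-modules $\K_{\le 6} \wedge \bar{\K}_{\ge 4} \to K_{\le 10}$. On each fiber it pairs $\pi_{2i}$ perfectly with $\pi_{10-2i}$, for all $i \le 3$. Poincar\'e duality for bundles of $ku$-modules on $X$ therefore gives
$$
k^4_H(X;\Q/\Z) \cong \Hom(C,\Q/\Z).
$$
Let $y \in k^4_H(X;\Q/\Z)$ have leading term $a \in H^4(X;\Q/\Z)$. Its value on the image of $H^2 + P$ is $\int_X a(H^2 + P)$; signs do not matter, as the class is killed by 2. The element $\delta y \in k^5_H(X)$ has leading term $\delta a$. By Theorem \ref{ithm:index}, (\ref{eq:P}) and (\ref{eq:linking}), the value of $y$ on the image of $\mu_H$ is
$$
\frac{1}{2} j(\delta y) = \frac{1}{2} q(\delta a) + \frac{1}{2}\int_X \delta a \cup \Sq^2 H = \int_X a(P + H^2).
$$
Hence the two images agree.

Now suppose $H^1(X;\Z) = 0$. By (\ref{eq:bott}), the map $k^4_H(X) \to K^0_H(X)$ is injective, and the kernel of $k^6_H(X) \to K^0_H(X)$ consists of the elements $\partial F$ with $F \in H^3(X;\Z)$. The second assertion follows from (\ref{eq:naive}).
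\end{proof}

Here is an example. Let $X$ be the quotient of $SU(3) \times S^2$ by complex conjugation on the first factor and the antipodal map on the second. It fibers over $\R P^2$. Conjugation has five negative eigenvalues on the Lie algebra, so the tangent bundle of $X$ is stably eight copies of the tautological line bundle, and $X$ is spin. The Serre spectral sequence gives
$$
H^1 = 0, \quad H^2 = \Z_2\,a, \quad H^3 = \Z\,h, \quad H^5 = \Z_2\,ah, \quad H^6 = \Z_2,
$$
and $\int_X ah\,\Sq^2 h = 1$. Theorem \ref{ithm:index} for $\partial a \in k^5_h(X)$ gives $q(ah) = 1$. So (\ref{eq:P}) and (\ref{eq:linking}) show that $P = h^2 \ne 0$. For $H = mh$ and $F = nh$, the class in Theorem \ref{ithm:charge} vanishes exactly when $m$ and $n$ are not both even. This condition is $SL(2,\Z)$-invariant. Without the term $H \cup H$, the condition would be that $m$ is even and $n$ is odd.


\subsection{The main theorem}

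Let $x$ be the universal element over $R_6$, and put $b = \lambda(x)$.

\begin{lem} \label{lem:universal}
Every torsion element of $E^0(R_6,B)$ is a multiple of $\iota(bH^2)$. The group $E^{-1}(R_6,B)$ is zero.
\end{lem}

\begin{proof}
We use the Serre spectral sequence with terms $H^p(B;\tilde{E}^{-s}(Y_6))$. By (\ref{eq:anderson}) and Lemma \ref{lem:fiber}, the group $\tilde{E}^0(Y_6)$ is torsion free, and
$$
\tilde{E}^{-s}(Y_6) = \Hom(G_{6-s},\Z) \qquad (s \ge 1).
$$
The latter is $\Z^2, \Z, \Z$ for $s = 2, 4, 6$, and zero otherwise.

In total degree 0, the only terms are $\tilde{E}^0(Y_6)$ and $H^6(B;\tilde{E}^{-6}(Y_6)) = \Z_2$. A torsion element vanishes on the fiber, and so comes from the second term. Since $\tilde{E}^{-6}(Y_6)$ is generated by $\iota(b)$, that term is generated by $\iota(bH^2)$.

In total degree $-1$, the only term is $H^3(B;\Hom(G_2,\Z))$. The differential from $H^0(B;\Hom(G_4,\Z))$ maps onto it by Lemma \ref{lem:fiber} (a).
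\end{proof}

\begin{proof}[Proof of Theorem \ref{ithm:main}]
(a) It is enough to work on $R_6$. By (\ref{eq:sign}) and Lemma \ref{lem:Q}, we have $2N(x) = \iota(b^2) = 2Q(b)$. Both $N(x)$ and $Q(b)$ vanish on $B$. So Lemma \ref{lem:universal} gives $\epsilon \in \{0,1\}$ with
$$
N(x) = Q(b) + \epsilon\,\iota(bH^2).
$$
We pull this back along the map $B \times B \to R_6$ classifying $\partial F$. Then $N(\partial F) = 0$ and $b = F^2 + FH$, so that
$$
0 = Q(F^2) + Q(FH) + \iota(F^3H) + \epsilon\,\iota(F^2H^2 + FH^3).
$$
Setting $H = 0$ shows that $Q(F^2) = 0$. The monomials of degree 12 here are killed by 2, and therefore
$$
Q(FH) = \iota(F^3H + \epsilon F^2H^2 + \epsilon FH^3).
$$
Exchanging $H$ and $F$ leaves the left side unchanged, because $Q(HF) = Q(-FH) = Q(FH)$. It changes the right side by $(1 + \epsilon)\,\iota(F^3H + FH^3)$. Lemma \ref{lem:nonzero} now forces $\epsilon = 1$. Finally, $Q(H^2) = 0$ just as $Q(F^2) = 0$, and so
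$$
Q(b + H^2) = Q(b) + \iota(bH^2) = N(x).
$$

(b) Represent $N$ by a map $R_2 \to \Omega^\infty E$ which is constant on the zero section. By (a), there is a homotopy $\sigma$ on $R_6$ from $Q(b + H^2)$ to the pullback of $N$. Let $\Phi$ be the homotopy pullback of
$$
R_6 \longrightarrow R_2 \longleftarrow B.
$$
On $\Phi$, the map $N$ has a canonical null-homotopy. Together with $\sigma$, this gives a map $\Phi \to \T$ lifting $b + H^2$.

By (\ref{eq:bott}), the homotopy pullback of $R_6 \to R_4 \leftarrow B$ is $B \times B$, and its map to $R_6$ classifies $\partial F$. We define the Chern-Simons term of twisted $K$-theory to be the composite
$$
I : \ B \times B \longrightarrow \Phi \longrightarrow \T.
$$
Its current is $\lambda(\partial F) + H^2 = c(H,F)$. Up to homotopy, the choices of $\sigma$ form a torsor under $E^{-1}(R_6)$, which equals $E^{-1}(B)$ by Lemma \ref{lem:universal}. So $I$ is well defined up to adding an element of $A_H$.

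(c) We first show that $tI = I$. By (\ref{eq:bott}), the homotopy pullback of $R_4 \to R_2 \leftarrow B$ is $B \times S^1$, and its map to $R_4$ classifies $\partial\theta$. So $\Phi$ is the principal $K(\Z,3)$-bundle over $B \times S^1$ with characteristic class $\lambda(\partial\theta) = \theta \cup H$. In other words, $\Phi$ is the mapping torus of the map $(H,F) \mapsto (H,F \pm H)$ of $B \times B$. Since $I$ extends over this mapping torus, it is fixed by $t$.

The group $A = E^{-1}(B \times B)$ acts transitively on the Chern-Simons terms with current $c(H,F)$. The stabilizer is the image of the fundamental group of the space of maps $B \times B \to K(\Z,6)$. That group is $H^5(B \times B;\Z) = 0$, so the action is free. As $c(H,F)$ is invariant, there is a unique $m \in A$ with $t'I = I + m$. We compute
$$
tt't\,I = I + tm, \qquad t'tt'\,I = I + m + t'tm.
$$
The braid relation gives $(1 - t + t't)m = 0$. By Lemma \ref{lem:braid}, we have $m = (1-t')u$ for some $u \in A_H$. Then
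$$
t(I + u) = I + u, \qquad t'(I + u) = I + m + t'u = I + u.
$$
So $I + u$ is fixed by $SL(2,\Z)$.

Two choices of $u$ differ by an invariant element of $A_H$. Such an element is pulled back both by $H$ and by $F$, so it is constant.
\end{proof}

We end by identifying the term in $H$ at the prime 3. After localization at 3, the groups $H^5(B;\Z)$ and $H^6(B;\Z)$ vanish. So the current has a unique null-homotopy on each axis of $B \times B$, and a Chern-Simons term restricts there to an element of $E^{-1}(B)_{(3)}$.

\begin{prop} \label{prop:three}
At the prime 3, the invariant Chern-Simons term restricts on the axis $F = 0$ to $\pm\iota(H\beta\PP^1 H)$. This element is not zero.
\end{prop}

\begin{proof}
We localize at 3. By invariance we may compute on the axis $H = 0$, where the $K$-theory is untwisted. There $\partial F$ lifts to a map $z : B \to Y_8$. Its leading term is the first 3-primary differential of $K$-theory, $\lambda(z) = \pm\beta\PP^1 F$.

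The element we seek is the difference of two null-homotopies of $N(z)$. One comes from $\sigma$, and is pulled back from $Y_8$. The other comes from the null-homotopy of $z$ in $Y_4$. Since $\tilde{E}^{-1}(Y_8) = H^{11}(Y_8;\Z) = 0$, any null-homotopy on $Y_8$ will serve for the first.

We may replace $N(z)$ by $\frac{1}{2}r(z\bar{z})$. For connectivity reasons, the pairing $K_{\ge 4} \wedge K_{\ge 8} \to E$ given by $r(y\bar{y}')$ factors as $\pm\iota(\lambda(y)\lambda(y'))$. Both null-homotopies can then be taken in the first variable, in $K(\Z,4)$. Their difference there is $\pm F$, by the definition of $\partial$. So the element is $\pm\frac{1}{2}\iota(F\lambda(z)) = \pm\iota(F\beta\PP^1 F)$.

Finally, $\iota$ is injective on $H^{11}(B;\Z)$, since a differential hitting this group would start at $H^2(B;\Z)$ or $H^6(B;\Z)$, which vanish at 3.
\end{proof}


\end{document}
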